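\documentclass[aps,prl,groupedaddress,fleqn,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact two-field Lagrangian and gap in $k$-space for liquids with an arbitrary relaxation spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-field Lagrangian of liquid dynamics and its gap in $k$-space were derived for a liquid with one relaxation time. We show that a two-field Lagrangian describes shear waves exactly for an arbitrary spectrum of relaxation times. The spectrum makes the dissipative term depend on $k$ and adds a negative contribution to the squared mass. The wave frequency is given by the free convolution of the spectrum with the Wigner semicircle. We find the gap exactly and show that it equals the radius of convergence of the hydrodynamic series. Density, viscosity and the longest relaxation time fix the gap to within a factor of two, and the Maxwell value is its upper bound. The gap is unique if the relaxation times span at most a factor of two, whereas any wider range allows a second gap. The bare mass closes the gap earlier than in the Maxwell liquid and leaves a slower wave.
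\end{abstract}

\maketitle

A liquid flows when sheared slowly and resists like a solid when sheared fast. The simplest theory containing both responses is due to Maxwell \cite{maxwell} and Frenkel \cite{frenkel}. It has one relaxation time $\tau=\eta/G$, where $\eta$ is viscosity and $G$ is the high-frequency shear modulus, and gives shear waves with frequency
\begin{equation}
\omega=\sqrt{c^2k^2-\frac{1}{4\tau^2}}
\label{maxw}
\end{equation}
where $c^2=G/\rho$ and $\rho$ is density. These waves exist only above the wavevector $\frac{1}{2c\tau}$. A gap of this kind has been seen in simulations of liquids \cite{prl} and identified in many other systems \cite{gms}.

Trachenko \cite{kt} obtained (\ref{maxw}) from both hydrodynamic and elastic equations and showed that it follows from a two-field Lagrangian, of the type used by Bateman for the damped oscillator \cite{bateman}. For one Fourier mode, this Lagrangian is
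\begin{equation}
L=\dot\phi_1\dot\phi_2-(c^2k^2+\Omega^2)\phi_1\phi_2
+\frac{\phi_1\dot\phi_2-\phi_2\dot\phi_1}{2\tau}
\label{lold}
\end{equation}
The bare mass $\Omega$ acts against dissipation and closes the gap at $\Omega=\frac{1}{2\tau}$. The two fields were later related to those of the Keldysh-Schwinger formalism \cite{bvbt}.

Stress in real liquids relaxes with a spectrum of times, which can cover many decades \cite{ferry,dyre}. Departures from (\ref{maxw}) can be fitted with $k$-dependent parameters \cite{boon,hansen}. This leaves open whether (\ref{lold}) is more than a model, and which of the many times sets the gap.

Several results are available beyond one relaxation time. Eremenko and Ivanov proved that there is at most one pair of oscillating modes at each $k$ \cite{eremenko}. Gavassino showed, for a wide class of relaxational theories, that the hydrodynamic series converges at least up to $k=\frac{1}{2c\tau_m}$, where $\tau_m$ is the longest relaxation time \cite{gav}. Most recently, Amoretti, Anselmi and Brattan constructed Keldysh-Schwinger actions for discrete and continuous spectra \cite{amoretti}. These actions contain a pair of fields for every relaxation time and become non-local in time when those fields are integrated out. The authors located the end of the hydrodynamic branch for two families of spectra, and left open whether this point is the nearest singularity in the complex $k$-plane.

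In this paper, we show that two fields are enough for any spectrum. We construct a field which obeys a closed second-order equation for all initial conditions, and show that the remaining degrees of freedom decouple from the wave and do not oscillate. This gives an exact Lagrangian which contains (\ref{lold}) as a special case. We then derive the dispersion relation, the gap and sharp bounds on it, answer the question of Ref.~\cite{amoretti}, and find the condition for the gap to be unique. We finally return to the competition between mass and dissipation.

We start with the equations of motion. We write the relaxation modulus as $G\langle e^{-\gamma t}\rangle$, where $\langle\dots\rangle$ is the average over a probability distribution $\mu$ of rates $\gamma>0$. This distribution may be discrete, continuous or both. The edges of its support are $a\ge0$ and $b<\infty$, and viscosity is assumed finite. We will need three times:
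\begin{equation}
\tau=\langle\gamma^{-1}\rangle=\frac{\eta}{G},\quad
\tau_J=\frac{\langle\gamma^{-2}\rangle}{\langle\gamma^{-1}\rangle}=\eta J,\quad
\tau_m=\frac{1}{a}
\label{times}
\end{equation}
where $J$ is the steady-state compliance \cite{ferry}. They obey $\tau\le\tau_J\le\tau_m$ and coincide only in the Maxwell liquid, where $\mu$ consists of one rate.

As in Ref.~\cite{kt}, we can begin on either side. We can replace $\eta$ in the linearized Navier-Stokes equation by $G\langle(\gamma+\partial_t)^{-1}\rangle$, or replace $G$ in the elastic wave equation by $G\langle\partial_t(\gamma+\partial_t)^{-1}\rangle$. Both substitutions give the same equations for a Fourier mode of the transverse velocity $v$:
\begin{equation}
\dot u_\gamma=v-\gamma u_\gamma,\qquad \dot v=-q\langle u_\gamma\rangle
\label{eom}
\end{equation}
where $q=c^2k^2$ and $u_\gamma$ is the elastic displacement stored in the process with rate $\gamma$. We take $u_\gamma$ to be bounded in $\gamma$. The bare mass of (\ref{lold}) is included by setting $q=c^2k^2+\Omega^2$. We work in terms of $q$, and take $\Omega=0$ when quoting wavevectors unless stated otherwise.

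Solutions of (\ref{eom}) proportional to $e^{-zt}$ obey
\begin{equation}
z=q\,m(z),\qquad m(z)=\left\langle\frac{1}{\gamma-z}\right\rangle
\label{disp}
\end{equation}
For $N$ rates, this is an equation of degree $N+1$, and for a continuous spectrum it is generally transcendental.

Our approach is to re-weight the spectrum. We look for a quadratic $Q(\gamma)=\gamma^2-2\Gamma\gamma+B$ and a probability distribution $w$ such that
\begin{equation}
q\,d\mu=Q\,dw,\qquad \int\gamma\,dw=2\Gamma
\label{key}
\end{equation}
Integrating the first relation and using the second gives
\begin{equation}
B=q-\Delta^2
\label{B}
\end{equation}
where $\Delta^2$ is the variance of $\gamma$ in $w$.

To solve (\ref{key}), we use a theorem of Biane \cite{biane}. For real $s$, let $y(s)$ be the smallest $y\ge0$ for which $q\langle[(\gamma-s)^2+y^2]^{-1}\rangle\le1$, and let
\begin{equation}
\psi(s)=s-q\left\langle\frac{\gamma-s}{(\gamma-s)^2+y(s)^2}\right\rangle
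\label{psi}
\end{equation}
The theorem states that $\psi$ is an increasing homeomorphism of the real line. It also states that the free convolution of $\mu$ with the semicircle distribution of variance $q$ has a density $p_q$, given by $p_q(\psi(s))=\frac{y(s)}{\pi q}$.

We define $\Gamma$ by $\psi(\Gamma)=0$ and set $\omega=y(\Gamma)$ and $B=\Gamma^2+\omega^2$, so that $Q=(\gamma-\Gamma)^2+\omega^2$. The number $\theta=q\langle Q^{-1}\rangle$ is 1 if $\omega>0$ and is at most 1 if $\omega=0$. Then
\begin{equation}
w=\frac{q\mu}{Q}+(1-\theta)\,\delta_\Gamma
\label{w}
\end{equation}
is a probability distribution, where $\delta_\Gamma$ is a unit weight at $\gamma=\Gamma$. It satisfies the first relation in (\ref{key}) by construction, and the second because $\psi(\Gamma)=0$. Conversely, any solution of (\ref{key}) with $\omega^2=B-\Gamma^2\ge0$ has $y(\Gamma)=\omega$ and $\psi(\Gamma)=0$. Hence there is exactly one such solution for every $q>0$.

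We note three of its properties. First, $\Gamma>0$ because $\psi(s)<0$ for $s\le0$, and $2\Gamma\le b$ because the mean of $w$ cannot exceed $\max(b,\Gamma)$. Second, $\Gamma^2+\omega^2\le q$ by (\ref{B}). Third, $\Gamma$ and $\omega$ are continuous in $q$. Indeed, for any sequence $q_n\to q$ these bounds allow us to pass to a subsequence along which $\Gamma$, $\omega$ and, weakly, $w$ converge. The limit solves (\ref{key}) and is therefore the solution at $q$.

Writing $Q(\gamma)=Q(z)+(\gamma-z)(\gamma+z-2\Gamma)$ and using (\ref{key}), we find
\begin{equation}
q\,m(z)-z=Q(z)\int\frac{dw}{\gamma-z}
\label{factor}
\end{equation}
a factorization of the type known for generalized Nevanlinna functions \cite{dlls}. The integral has a non-zero imaginary part for non-real $z$. Therefore the only possible non-real roots of (\ref{disp}) are $\Gamma\pm i\omega$, in agreement with Ref.~\cite{eremenko}. Shear waves exist if and only if $\omega>0$, and $\omega$ and $\Gamma$ are their frequency and decay rate. If $\omega=0$, the condition $\psi(\Gamma)=0$ says that $\Gamma$ is a real root of (\ref{disp}).

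We now construct the Lagrangian. We introduce the field
\begin{equation}
\phi=\int u_\gamma\,dw
\label{phi}
\end{equation}
where, if $\theta<1$, the additional variable $u_\Gamma$ is defined by the first equation in (\ref{eom}). Differentiating and using (\ref{eom}) and (\ref{key}) gives
\begin{equation}
\begin{aligned}
\dot\phi&=v-\int\gamma u_\gamma\,dw\\
\ddot\phi&=\dot v-2\Gamma v+\int\gamma^2u_\gamma\,dw
\end{aligned}
\label{deriv}
\end{equation}
so that
\begin{equation}
\ddot\phi+2\Gamma\dot\phi+B\phi=\dot v+\int Qu_\gamma\,dw=\dot v+q\langle u_\gamma\rangle=0
\label{closed}
\end{equation}

Eq.~(\ref{closed}) has no memory term and holds for every solution of (\ref{eom}). With $\phi_1=\phi$, $\tau_k=\frac{1}{2\Gamma}$ and $\Delta_k=\Delta$, it follows from varying $\phi_2$ in
\begin{equation}
\begin{split}
L={}&\dot\phi_1\dot\phi_2-\left(c^2k^2+\Omega^2-\Delta_k^2\right)\phi_1\phi_2\\
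&+\frac{1}{2\tau_k}\left(\phi_1\dot\phi_2-\phi_2\dot\phi_1\right)
\end{split}
\label{lnew}
\end{equation}
The corresponding frequency is
\begin{equation}
\omega=\sqrt{c^2k^2+\Omega^2-\Delta_k^2-\frac{1}{4\tau_k^2}}
\label{omega}
\end{equation}

Eq.~(\ref{lnew}) is our central result. The whole spectrum enters through two numbers. The mean of the re-weighted rates gives the dissipative term, and their variance is subtracted from the squared mass. This variance vanishes only in the Maxwell liquid. As in (\ref{lold}), $\phi_2$ is the time-reversed partner of $\phi_1$.

The derivation of (\ref{closed}) applies to any solution of (\ref{key}), including those with $B<\Gamma^2$ which can exist inside a gap. In the Maxwell liquid, $w=\delta_{1/\tau}$ with $B=q$ is a solution at all $k$ and turns (\ref{lnew}) into (\ref{lold}). Below we always use the solution (\ref{w}).

It remains to account for the other degrees of freedom. Let $\omega>0$ and $\xi=u_\gamma-\phi$. This function of $\gamma$ belongs to the subspace of $L^2(w)$ with zero mean. On this subspace, the operator $Kf=\gamma f-\int\gamma f\,dw$ is self-adjoint and has its spectrum in $[a,b]$. From (\ref{eom}) and (\ref{deriv}), $\dot\xi=-K\xi-\phi h$, where $h=\gamma-2\Gamma$. Since $Q(K)\ge\omega^2$, we can define
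\begin{equation}
\chi=\xi+Q(K)^{-1}\left[(K-2\Gamma)\phi-\dot\phi\right]h
\label{chi}
\end{equation}
By (\ref{closed}), acting with $\partial_t+K$ on the square bracket gives $Q(K)\phi$. Therefore
\begin{equation}
\dot\chi=-K\chi
\label{relax}
\end{equation}
The change of variables from $(v,u_\gamma)$ to $(\phi,\dot\phi,\chi)$ is invertible: (\ref{chi}) returns $\xi$ and hence $u_\gamma$, and (\ref{deriv}) returns $v$. Shear dynamics therefore splits exactly into the wave described by (\ref{lnew}) and a decoupled part which only relaxes.

The second statement of Biane's theorem gives the dispersion relation in closed form:
\begin{equation}
\omega=\pi q\,p_q(0)
\label{semi}
\end{equation}
Here $p_q$ is the limiting eigenvalue density of the large matrix $D+\sqrt{q}\,W$, where $D$ is diagonal with entries distributed as $\mu$ and $W$ is a Wigner random matrix whose eigenvalues have unit variance \cite{pastur}. Increasing $k$ broadens the relaxation spectrum, and waves exist when the broadened density is non-zero at the origin. For one rate, $p_q$ is a semicircle with centre $\frac{1}{\tau}$ and radius $2ck$. It reaches the origin at $k=\frac{1}{2c\tau}$, and (\ref{semi}) becomes (\ref{maxw}). The square root in (\ref{maxw}) is thus the Wigner semicircle.

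We next find how the coefficients in (\ref{lnew}) vary with $k$. For $z=\Gamma+i\omega$ with $\omega>0$, we have $Q=|\gamma-z|^2$ and
\begin{equation}
S\equiv q\,m'(z)=\int\frac{\gamma-\bar z}{\gamma-z}\,dw=1+2i\omega r
\label{S}
\end{equation}
where $r=\int\frac{dw}{\gamma-z}\ne0$. Differentiating (\ref{disp}) gives $q\frac{dz}{dq}=\frac{z}{1-S}$. Since $S$ is an average of numbers of unit modulus, $|S|\le1$ and
\begin{equation}
\frac{d\ln B}{d\ln q}=2\,{\rm Re}\frac{1}{1-S}=1+\frac{1-|S|^2}{|1-S|^2}\ge1
\label{mon1}
\end{equation}

The same derivative can be written as $q\frac{dz}{dq}=\frac{iz\bar r}{2\omega|r|^2}$, with real part $-\frac{1}{2|r|^2}\int\frac{\gamma-2\Gamma}{Q}dw$. The mean of $\gamma-2\Gamma$ is zero, so we can replace $\frac{1}{Q}$ in this integral by $\frac{1}{Q}-\frac{1}{B}=-\frac{\gamma(\gamma-2\Gamma)}{BQ}$. This gives
\begin{equation}
q\frac{d\Gamma}{dq}=\frac{1}{2B|r|^2}\int\frac{\gamma(\gamma-2\Gamma)^2}{Q}\,dw\ge0
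\label{mon2}
\end{equation}

Both inequalities are strict unless there is only one rate. In any other liquid, the decay rate $\Gamma$ and the speed $\sqrt{\omega^2+\Gamma^2}/k$ increase with $k$ throughout each range where waves exist, and the speed stays below $c$. In particular, constant coefficients in (\ref{lnew}) are possible only in the Maxwell liquid. These laws at real $k$ are counterparts of the results known for waves driven at real frequency \cite{hanyga}.

We now turn to the gap. We show that waves first appear at $q=q_g$, where
\begin{equation}
q_g=c^2k_g^2=\sup_{0<s<a}\frac{s}{m(s)}
\label{gap}
\end{equation}
and $q_g=0$ if $a=0$.

Let $\omega>0$ and $0<s<a$. The function $\frac{Q(\gamma)}{\gamma-s}=\gamma+s-2\Gamma+\frac{Q(s)}{\gamma-s}$ is convex for $\gamma>s$. Jensen's inequality for $w$ and $s(2\Gamma-s)\le\Gamma^2$ give
\begin{equation}
q\,m(s)=\int\frac{Q\,dw}{\gamma-s}\ge\frac{B}{2\Gamma-s}\ge\frac{sB}{\Gamma^2}
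\end{equation}
Hence $q_g\le q\Gamma^2/B$, or
\begin{equation}
\omega^2\le\left(1-\frac{\Delta^2}{q}\right)(q-q_g)
\label{envelope}
\end{equation}
There are therefore no waves for $q\le q_g$, and above the gap the dispersion curve never exceeds $c\sqrt{k^2-k_g^2}$.

Conversely, suppose that $\omega=0$ for all $q<q_1$, and let $s_1$ be the supremum of $\Gamma$ in this range. $\Gamma$ is continuous and tends to zero with $q$, so it takes every value $s$ in $(0,s_1)$. At each such value, $\theta\le1$ gives $\langle(\gamma-s)^{-2}\rangle\le q^{-1}\le s^{-2}$. The integral of the left side over any closed interval inside $(0,s_1)$ is then finite, which is impossible if $\mu$ has weight in that interval. Hence $s_1\le a$, and $q=\Gamma/m(\Gamma)\le q_g$ for all $q<q_1$. It follows that $q_1\le q_g$, so waves occur arbitrarily close above $q_g$. This proves (\ref{gap}), and also shows that $\Gamma\le a$ for $q\le q_g$.

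Eq.~(\ref{gap}) can be bounded by measurable properties. For $0<s<a$,
\begin{equation}
\frac{\tau}{1-s\tau_J}\le m(s)\le\frac{\tau}{1-s\tau_m}
\label{mb}
\end{equation}
To see this, we note that $m/\tau$ is the average of $(1-s/\gamma)^{-1}$ over the probability distribution $\frac{d\mu}{\gamma\tau}$, in which $1/\gamma$ has mean $\tau_J$. The left inequality is Jensen's, and the right one follows from $\gamma\ge a$. Using (\ref{mb}) and $m\ge\tau$ in (\ref{gap}) gives
\begin{equation}
\frac{1}{2}\sqrt{\frac{\rho}{\eta\tau_m}}\le k_g\le\sqrt{\frac{\rho}{\eta\tau_m}}
\label{bound1}
\end{equation}
and
\begin{equation}
k_g\le k_J\equiv\frac{1}{2\eta}\sqrt{\frac{\rho}{J}}=\frac{1}{2c\tau\sqrt{GJ}}\le\frac{1}{2c\tau}
\label{bound2}
\end{equation}

None of the constants can be improved. The lower bound in (\ref{bound1}) and both bounds in (\ref{bound2}) are equalities in the Maxwell liquid. For two rates with $b\ge2a$ and vanishing weight at $a$, we have $q_g\to a(b-a)$ and $\tau\to1/b$, which approaches the upper bound in (\ref{bound1}) at large $b/a$.

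We observe that $G$ has dropped out of (\ref{bound1}). The time which sets the gap is, within a factor of two, the geometric mean $\sqrt{\tau\tau_m}$. The Maxwell formula overestimates the gap in every liquid with more than one rate, by a factor of at least $\sqrt{GJ}$. If arbitrarily slow processes are present, the gap is zero.

The gap is sensitive to the slowest process however weak it is, and the wave just above $k_g$ is strongly damped. It is therefore useful to ask when the wave can become underdamped, $\omega\ge\Gamma$. Let $\lambda=\int\gamma^{-1}dw\ge\frac{1}{2\Gamma}$. For finite $J$, (\ref{key}) gives
\begin{equation}
\frac{k^2}{4k_J^2}=q\langle\gamma^{-2}\rangle=\int\frac{Q\,dw}{\gamma^2}\ge1-2\Gamma\lambda+B\lambda^2
\end{equation}
If $\omega\ge\Gamma$, then $B\ge2\Gamma^2$ and the right side increases with $\lambda$ for $\lambda\ge\frac{1}{2\Gamma}$. It is then at least $\frac{B}{4\Gamma^2}$, so that
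\begin{equation}
\frac{\omega^2}{\Gamma^2}\le\frac{k^2}{k_J^2}-1\qquad(\omega\ge\Gamma)
\label{quality}
\end{equation}
with equality in the Maxwell liquid. Underdamped waves thus require $k\ge\sqrt2\,k_J$, even when the gap is zero. Among all liquids with given $\rho$, $\eta$ and $J$, the Maxwell liquid has the widest gap, yet it is the first to support underdamped waves.

The gap also marks the limit of the hydrodynamic series. For $a>0$, the series $m(z)=\sum_n\langle\gamma^{-n-1}\rangle z^n$ has positive coefficients. Iterating (\ref{disp}) then gives the diffusive mode $z=\tau q+\dots$ as a series in $q$ with positive coefficients, and we can use an argument familiar from the counting of trees \cite{janson}. For complex $q$ with $|q|<q_g$, we choose $s<a$ such that $|q|m(s)<s$. On the circle $|z|=s$ we have $|q\,m(z)|<|z|$. By Rouch\'e's theorem, (\ref{disp}) has exactly one root inside this circle, and the root is analytic in $q$. Hence the series converges for $|q|<q_g$. Conversely, let it converge to $Z$ at some $q>0$. Positivity allows us to rearrange terms, giving $Z=q\sum_n\langle\gamma^{-n-1}\rangle Z^n$. This sum is finite only if $Z\le a$, and then $q=Z/m(Z)\le q_g$.

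The radius of convergence in $k$ is therefore exactly $k_g$, as found earlier for one relaxation time \cite{small}. This argument needs neither $b$ nor $G$ to be finite, so it covers the spectra of Ref.~\cite{amoretti} and answers the question posed there. The real point (\ref{gap}) is always a nearest singularity, whether the diffusive mode ends by meeting another pole (supremum at $s<a$) or the edge of the continuum (supremum at $s=a$). For the liquids considered here, (\ref{bound1}) raises the bound of Ref.~\cite{gav} by the factor $\sqrt{\tau_m/\tau}$ and supplies a matching upper bound.

Waves need not persist at all $k>k_g$. Their disappearance and return are known in particular viscoelastic and kinetic models \cite{pellicer,gav2}, and we can now say when this is possible. If $b\le2a$, then $\Gamma\le b/2\le a$. In this case $\omega=0$ implies $q=\Gamma/m(\Gamma)\le q_g$, and the gap is unique.

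If $b>2a>0$, we choose $s$ between $a$ and $b/2$. For $\theta<1$ close enough to 1, there is a probability distribution $w$ with mean $2s$ which has weight $1-\theta$ at $s$ and positive weights at $a$ and $b$. The relation $q\,d\mu=(\gamma-s)^2dw$ then defines a spectrum with two rates and a value of $q$ at which $\omega=0$ and $\Gamma=s$. Since $\Gamma>a$, this value exceeds $q_g$, and waves exist somewhere between the two. Since $q\,m'(s)=\theta<1$, the real root and this inequality survive small changes of $q$, so $\omega=0$ in a whole interval. This is a second gap. The threshold $b/a=2$ is therefore sharp.

The behaviour of $\omega$ at the end of a range of propagation is also restricted. Suppose that $\Gamma$ at this point, $q=q_c$, lies outside the support of $\mu$. Then $\Gamma$ is a multiple root of $z-q\,m(z)$, since a simple real root would stay real. The derivative of this function with respect to $q$ is $-\Gamma/q\ne0$, and its third derivative with respect to $z$ is $-6q\langle(\gamma-\Gamma)^{-4}\rangle\ne0$. The root is thus double or triple, and $\omega\propto|q-q_c|^{1/2}$ or $|q-q_c|^{1/3}$. These are the edge and cusp exponents of $p_q$ \cite{biane}. The second is absent in (\ref{maxw}) but occurs already for two rates. For rates 1 and 5 with weights $\frac{1}{28}$ and $\frac{27}{28}$, (\ref{disp}) reads
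\begin{equation}
(z-2)^3=(7-q)\left(z-\tfrac{8}{7}\right)
\end{equation}
and $\omega\propto|q-7|^{1/3}$ on both sides of $q=7$.

We finally restore the bare mass, $q=c^2k^2+\Omega^2$. For small $\Omega$, waves first appear at $ck=\sqrt{q_g-\Omega^2}$. This gap closes at $\Omega=\Omega_c$, where by (\ref{bound2})
\begin{equation}
\Omega_c=\sqrt{q_g}\le\frac{1}{2\tau\sqrt{GJ}}\le\frac{1}{2\tau}
\label{mass}
\end{equation}
For $\Omega>\Omega_c$, the energy gap is $\pi\Omega^2p_{\Omega^2}(0)$ and does not exceed $\sqrt{\Omega^2-\Omega_c^2}$ by (\ref{envelope}). If the spectrum has a second gap in $q$, the energy gap closes again as the bare mass {\it increases}.

At $\Omega=\Omega_c$, the Lagrangian (\ref{lold}) gives $\omega=ck$. To find the general result, we assume that the supremum in (\ref{gap}) is reached at $s<a$. This is always so when the slowest rate has finite weight, because $m$ then diverges at $a$. At the maximum, $\Gamma=s$, $q\,m'=1$ and $q\,m''=2r>0$. Expanding (\ref{disp}) gives $(z-\Gamma)^2=-\frac{\Gamma}{q_gr}(q-q_g)$ to leading order. Hence $\omega=c^*k$ at small $k$, with
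\begin{equation}
\frac{c^{*2}}{c^2}=\frac{\Gamma}{q_gr}\le1-\frac{\Delta^2}{q_g}
\label{speed}
\end{equation}
where all quantities are taken at $q_g$ and the inequality follows from (\ref{envelope}). Mass and dissipation still cancel and leave a linear dispersion relation, but the wave is slower than $c$ unless the liquid has one relaxation time.

We note the limits of these results. They concern small-amplitude waves and the poles of the response, which are distinct from the maxima of the current spectra. They require the relaxation modulus to be a positive superposition of exponentials, which excludes the inertial stage of atomic motion. The Lagrangian (\ref{lnew}) is local in time but, apart from the Maxwell case, not in space. Its derivation and (\ref{semi}) hold at each $k$ separately, and so remain valid if $\mu$ and $c$ depend on $k$. They also allow $\mu$ to have part of its weight at $\gamma=0$, which describes a viscoelastic solid. The statements about the variation with $k$ and about the gap assume that $\mu$ and $c$ are fixed.

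To summarize, we showed that a two-field Lagrangian is exact for shear waves in a liquid with any relaxation spectrum, with the mean and variance of the re-weighted rates setting its dissipative and mass terms. The dispersion relation is a free convolution with the semicircle, and the gap in $k$-space coincides with the radius of convergence of the hydrodynamic series. The Maxwell liquid emerges as the extreme case of this theory. The bounds (\ref{bound1}), (\ref{bound2}) and (\ref{quality}) contain no fitted parameters and can be compared directly with rheological data and simulations.

\end{document}
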